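\documentclass[aps,prb,twocolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Global stability of the random fixed point of chiral quantum Hall edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Impurity scattering gives the edge of a quantum Hall fluid at filling $\nu=n/(np+1)$ a fixed point with U(1)$\times$SU($n$) symmetry, which Kane and Fisher showed to be stable against weak perturbations. We prove that when all modes move in the same direction, this fixed point governs the low energy dynamics for every interaction matrix and every nonzero disorder strength. Position along the edge is used as the evolution variable, which turns the interacting random problem into a product of energy conserving unitary operators. We bound the distance from the fixed point explicitly and obtain the charge and neutral velocities, the charge diffusion constant and the neutral decay rate to all orders in the interactions. For two channels at zero temperature we also find the full decay profile of the neutral mode. It is not exponential, because the mode decays as a pair of spinons. The stability proof extends to every fully chiral Abelian edge. For negative $p$ it covers arbitrary interactions among the neutral modes, provided the charge mode is decoupled.
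\end{abstract}

\maketitle

\section{Introduction}

The edge of a hierarchical quantum Hall fluid carries several gapless modes \cite{Wen}. In a real sample they have different velocities, they interact, and impurities transfer electrons between them. Interactions alone can be treated by bosonization, and impurities alone by a gauge transformation. Together they pose a strongly coupled random problem.

Building on work with Polchinski \cite{KFP}, Kane and Fisher (KF) found a soluble point of this problem at filling $\nu=n/(np+1)$, with $p$ even \cite{KF}. There a charge mode decouples from $n-1$ neutral modes, which share one velocity and an SU($n$) symmetry. A linearized renormalization group argument showed that weak deviations from this point are irrelevant. KF pointed out that this establishes only local stability, and left open whether other random phases exist, even for $p\ge0$, where all modes co-propagate.

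Moore and Wen later classified the analogous fixed points of more general edges \cite{MooreWen}. Their analysis rests on scaling dimensions and sets aside the equilibration of the velocities of co-propagating modes. Exact results with unequal velocities are available where the problem reduces to free fermions, namely for two $\nu=1$ branches \cite{Wen94} and for symmetric bilayers \cite{Naud}. In those cases a signal emerges at the harmonic mean of two velocities. Counter-propagating modes have been solved in the limit of infinitely strong impurities \cite{Heinrich}, and certain clean interacting edges with uniform tunneling are integrable \cite{Zhou}. To our knowledge, the random edge has not been controlled at general interaction strength.

In this article we do so for all $p\ge0$. Let $V$ be any positive definite velocity and interaction matrix. We show that, for any disorder strength, the low energy theory is the U(1)$\times$SU($n$) fixed point, with velocities given exactly by
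\begin{align}
\frac1{v_\rho}&=\frac1\nu\sum_{ij}(V^{-1})_{ij},\nonumber\\
\frac{n-1}{v_\sigma}&=\tr V^{-1}-\frac1n\sum_{ij}(V^{-1})_{ij}.
\label{vel}
\end{align}
When a many-body state of energy $E$ travels a distance $x$, its mean square deviation from the fixed point evolution is at most of order $E^2(x+\ell)$, where $\ell$ is the mean free path for interchannel scattering. This vanishes in the scaling limit $E\to0$ with $Ex$ fixed. The model therefore has no other phase.

The leading corrections can also be computed without expanding in $V$. For two channels, as at $\nu=2$ or $2/5$, the inverse decay length of the neutral mode at frequency $\omega$ and temperature $T$ is
\begin{equation}
\gamma_\sigma=\frac{D}{9v_\rho^3}\,(5\omega^2+8\pi^2T^2),
\label{ratio}
\end{equation}
where $D$ is the diffusion constant of the charge mode. This confirms the $T^2$ law of KF and fixes its coefficient. However, $\gamma_\sigma$ gives only the initial slope of the decay. At $T=0$, with $v_\rho\neq v_\sigma$, the neutral amplitude falls off as
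\begin{equation}
\Phi(r)=\int_0^1dz\;e^{-r(1-z^2/2)},\qquad r=\tfrac65\gamma_\sigma x,
\label{Phi}
\end{equation}
so the damped pole found in Ref.~\cite{KF} is replaced by a branch cut.

The method combines several known ideas. Position has served as time in the theory of noninteracting chiral metals \cite{BFZ} and in the plasmon scattering description of clean edges \cite{Degiovanni}. A point perturbation of dimension one is known to act as a global rotation \cite{Callan}. Random rotations average a Hamiltonian over a group in dynamical decoupling \cite{Viola}, and our estimates use the perturbed test functions of the theory of random media \cite{Fouque}. The new observation is that, put together, these ideas control the interacting edge, with energy as the only small parameter.

Section II formulates the clean edge as an evolution in $x$. Section III adds impurities, proves global stability and gives the decay rates. Section IV treats the decay profile, and Section V discusses experiments and the limits of the results. Longer calculations are in the appendices.

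\section{The Clean Edge}

\subsection{The Model}

The real time action is
\begin{equation}
S=-\frac1{4\pi}\int dx\,dt\sum_{ij}\partial_x\phi_i\,(K_{ij}\partial_t+V_{ij}\partial_x)\phi_j ,
\end{equation}
with $K_{ij}=\delta_{ij}+p$, $p\ge0$ and $n\ge2$. Our $V$ is the full positive definite matrix, written $v\delta_{ij}+V_{ij}$ in Ref.~\cite{KF}. We set $\hbar=k_B=1$.

Let $e_\rho=(1,\dots,1)/\sqrt n$, and let $\Pi_\rho=e_\rho e_\rho^T$ and $\Pi_\sigma=1-\Pi_\rho$ project on the charge and neutral directions. Then $K=(1+np)\Pi_\rho+\Pi_\sigma$. The normalized fields $\varphi=K^{1/2}\phi$ obey
\begin{equation}
\partial_x\varphi=-s\,\partial_t\varphi,\qquad s=K^{1/2}V^{-1}K^{1/2}.
\label{eom}
\end{equation}
The eigenvalues of $s$ are the inverse velocities $1/v_a$ of the clean eigenmodes. For a root $\alpha=e_i-e_j$ we have $\phi_i-\phi_j=\alpha\cdot\varphi$.

\subsection{Evolution along the Edge}

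Consider the currents $j=-\partial_t\varphi/2\pi$ at a fixed point. Each eigenmode depends on $t-x/v_a$, so the velocities drop out of their correlations:
\begin{equation}
\langle j_a(t)j_b(0)\rangle=\delta_{ab}\frac{g(t)^2}{4\pi^2},\quad
g(t)=\frac{\pi T}{i\sinh\pi T(t-i0)}.
\label{jj}
\end{equation}
On the time axis the fields are thus $n$ identical chiral bosons, whatever $V$ is. Let $J^\alpha\propto e^{i\alpha\cdot\varphi}$ be the tunneling operators, with Klein factors included and with the same normalization as in (\ref{jj}). Together with $\Pi_\sigma j$ they form an SU($n$) current algebra at level one. We write $Q^\alpha=\int dt\,J^\alpha$.

For a real symmetric matrix $A$ define, at $x=0$,
\begin{equation}
H[A]=\pi\int dt:\!j\cdot A\,j\!: .
\end{equation}
The operator $H=H[1]$ is the total energy passing this point. It generates time translations, and so commutes with every $H[A]$ and $Q^\alpha$. Equation (\ref{eom}) is solved by
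\begin{equation}
O(x,t)=e^{-iH[s]x}\,O(0,t)\,e^{iH[s]x}
\label{clean}
\end{equation}
for any field $O$. Diagonalizing $A$ gives $H[A]=\sum_aA_aH_a$, where the $H_a$ are commuting nonnegative operators that sum to $H$. Hence
\begin{equation}
\|H[A]\psi\|\le\|A\|\,\|H\psi\|
\label{ebound}
\end{equation}
for any state $\psi$.

To count states we use a periodic time window $t_0$, and let $t_0\to\infty$ before any other limit. Operators that commute with $H$ are then finite matrices at each energy. The bounds below are uniform as $t_0\to\infty$.

\section{The Random Edge}

\subsection{Exact Propagator}

An impurity at $x_k$ that couples the pair of channels $\alpha$ adds $\xi J^\alpha(x_k)+{\rm h.c.}$ to the Hamiltonian. Take first a single impurity, and rescale the distance from it separately for each eigenmode, $x-x_k\to(x-x_k)/v_a$. The impurity term is unchanged, and all velocities become equal. This is the case solved by the gauge transformation of KF: the charge mode passes undisturbed and the neutral fields jump by a rotation. As functions of time, the outgoing and incoming fields are related by
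\begin{equation}
O_{\rm out}=R^\dagger O_{\rm in}R,\qquad R=e^{-i(\xi Q^\alpha+\xi^*Q^{-\alpha})}.
\label{R}
\end{equation}
As for any $\delta$ function in a first order equation, the relation of $|\xi|$ to the bare amplitude depends on the regularization. We let (\ref{R}) define $\xi$.

The outgoing fields obey the same algebra as the incoming ones, and do not depend on anything downstream. They can therefore be fed into the next impurity. For impurities at $0<x_1<\dots<x_N<x$ this gives $O(x,t)=U^\dagger O(0,t)U$, with
\begin{equation}
U(x)=e^{iH[s](x-x_N)}R_N\cdots R_1\,e^{iH[s]x_1}.
\label{U}
\end{equation}
Every factor commutes with $H$. In particular, the equilibrium state is $e^{-H/T}$ in every sample.

We take the impurities to be Poisson distributed, with independent amplitudes of arbitrary magnitude and uniform phase. Define
\begin{equation}
w_\alpha=(\text{density of type }\alpha)\times\overline{\sin^2|\xi|},
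\end{equation}
where a bar denotes the disorder average. The Gaussian white noise of KF is the limit of dense weak impurities at fixed $w_\alpha\propto W_{ij}$. The estimates of this section depend only on the $w_\alpha$, so they hold in that limit too. Forward scattering contributes phases generated by $\int dt\,j$, which commute with $H[s]$ and can be absorbed in the phases of the $\xi$'s. We assume only that the pairs with $w_\alpha>0$ connect all $n$ channels.

The average effect of one impurity is simple. Let $r_\alpha=1-\alpha\alpha^T$ be the matrix that exchanges the two channels. Averaging over the phase of $\xi$ gives
\begin{align}
R^\dagger j\,R&\to\cos^2|\xi|\;j+\sin^2|\xi|\;r_\alpha j,\nonumber\\
R^\dagger H[A]R&\to\cos^2|\xi|\;H[A]+\sin^2|\xi|\;H[r_\alpha Ar_\alpha].
\label{rule}
\end{align}
To see this, split $j$ into parts parallel and perpendicular to $\alpha$. The part $j_\perp$ commutes with $R$. The part $j_\parallel$ is the $z$ component of an SU(2) current, which $R$ turns through an angle $2|\xi|$ about a random axis in the $xy$ plane. On average it is multiplied by $\cos2|\xi|$, which proves the first line. In $H[A]$, the terms quadratic in $j_\perp$ commute with $R$. So does $\pi\int:\!j_\parallel^2\!:$, since it equals $H-\pi\int:\!j_\perp^2\!:$. The remaining terms are linear in $j_\parallel$, which proves the second line. The same argument shows that
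\begin{equation}
[A,r_\alpha]=0\quad\Longrightarrow\quad[H[A],R]=0 .
\label{inv}
\end{equation}

According to (\ref{rule}), currents and quadratic forms relax per unit length with the matrices
\begin{equation}
\Gamma=\sum_{i<j}w_\alpha(1-r_\alpha),\quad
{\cal M}A=\sum_{i<j}w_\alpha(A-r_\alpha Ar_\alpha).
\end{equation}
Since
\begin{equation}
\tr(A\,{\cal M}A)=\tfrac12\sum_{i<j}w_\alpha\tr(A-r_\alpha Ar_\alpha)^2,
\label{dirichlet}
\end{equation}
the symmetric map $\cal M$ is positive except on matrices that commute with all permutations. These are spanned by $\Pi_\rho$ and $\Pi_\sigma$. We accordingly write $s=s_*+s_1$, where $s_*$ is the average of $s$ over permutations:
\begin{gather}
s_*=\frac{\Pi_\rho}{v_\rho}+\frac{\Pi_\sigma}{v_\sigma},\nonumber\\
\frac1{v_\rho}=\tr\Pi_\rho s,\qquad\frac{n-1}{v_\sigma}=\tr\Pi_\sigma s .
\label{sstar}
\end{gather}
These are the velocities (\ref{vel}). The remainder $s_1$ is orthogonal to the kernel of $\cal M$. There is thus a unique symmetric matrix $\tau$, also orthogonal to the kernel, such that
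\begin{equation}
{\cal M}\tau=s_1 .
\label{tau}
\end{equation}
It has the dimension of time, and measures the delay between modes that builds up in one mean free path. Neither $s_1$ nor $\tau$ is assumed small.

\subsection{Global Stability of the Random Fixed Point}

Let $G(x)=R_N\cdots R_1$ and $\tilde U=G^\dagger U$. The fields $\tilde O(x,t)=\tilde U^\dagger O(0,t)\tilde U$ differ from the physical fields at $(x,t)$ by a time independent SU($n$) rotation. They are the rotated fields of KF. By (\ref{inv}), $H_*=H[s_*]$ commutes with $G$. It follows that $\tilde U$ is continuous in $x$ and obeys
\begin{equation}
\partial_x\tilde U=i(H_*+X)\tilde U,\qquad X=G^\dagger H[s_1]G .
\end{equation}
Dropping $X$ gives the U(1)$\times$SU($n$) fixed point. Our main result is that, for every incoming state $\psi_0$,
\begin{multline}
\overline{\|\tilde U(x)\psi_0-e^{iH_*x}\psi_0\|^2}\\
\le4\|H\psi_0\|^2\,\|\tau\|\,\big(\|\tau\|+\kappa x\big),
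\label{main}
\end{multline}
where $\kappa=\|s_1\|+|v_\rho^{-1}-v_\sigma^{-1}|$.

To prove it, define
\begin{equation}
Y=G^\dagger H[\tau]G,\qquad Z=[H_*,Y]+XY .
\end{equation}
For a unit vector $\psi_0$, let $\psi(y)=\tilde U(y)\psi_0$ be its true evolution and $B(y)=e^{iH_*y}\psi_0$ its fixed point evolution. Put $\epsilon(y)^2=\overline{\|\psi-B\|^2}$. Let $a$ and $b$ be upper bounds on $\|YB(y)\|$ and $\|ZB(y)\|$, valid for all rotations $G$ and all $y\le x$.

Consider the two functions
\begin{equation}
f=\overline{(B,\psi)},\qquad h=i\,\overline{(YB,\psi)} .
\end{equation}
The first satisfies $f'=i\,\overline{(XB,\psi)}$. In the second, an impurity between $y$ and $y+dy$ replaces $G$ by $RG$ and is independent of everything upstream. By (\ref{rule}) and (\ref{tau}), the mean change of $Y$ is then $-X\,dy$. Adding the smooth variation of $B$ and $\psi$ gives
\begin{equation}
h'=-i\,\overline{(XB,\psi)}-\overline{(ZB,\psi)} .
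\end{equation}
The term of first order in $X$ cancels in $f+h$. Now $\epsilon^2=2(1-{\rm Re}f)$, and $h(0)$ is imaginary, so
\begin{equation}
\epsilon(x)^2=2\,{\rm Re}\,h(x)+2\,{\rm Re}\int_0^xdy\,\overline{(ZB,\psi)} .
\label{identity}
\end{equation}
Because $(YB,B)$ is real, ${\rm Re}\,h={\rm Re}\;i\,\overline{(YB,\psi-B)}$, whose magnitude is at most $a\epsilon$. Thus $\epsilon^2\le2a\epsilon+2bx$, and using $2a\epsilon\le2a^2+\epsilon^2/2$ we obtain
\begin{equation}
\epsilon(x)^2\le4(a^2+bx).
\label{bound}
\end{equation}

Now let $\psi_0$ have energy $E$. All the operators involved conserve energy, so (\ref{ebound}) gives $\|Y\|\le E\|\tau\|$ and $\|X\|\le E\|s_1\|$. Up to a multiple of $H$, the operator $H_*$ equals $(v_\rho^{-1}-v_\sigma^{-1})H[\Pi_\rho-\frac12]$, and $\|H[\Pi_\rho-\frac12]\|\le E/2$. We may therefore take $a=E\|\tau\|$ and $b=E^2\|\tau\|\kappa$. Different energies are orthogonal, and summing over them proves (\ref{main}).

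On the scale $x\sim v/E$ over which an excitation evolves, the right side of (\ref{main}) is of order $E$. The many-body propagator thus converges to that of the fixed point. The convergence is in mean square, so it describes a typical sample as well as the average.

The identity (\ref{identity}) also gives the leading correction. Write $\psi=B+(\psi-B)$ in the integral. The commutator $[H_*,Y]$ is anti-Hermitian and drops out of ${\rm Re}(ZB,B)$. Bounding the rest with (\ref{bound}) yields
\begin{multline}
\Big|\epsilon(x)^2-2\int_0^xdy\,{\rm Re}\,\overline{(YB,XB)}\Big|\\
\le4(a+bx)\sqrt{a^2+bx}.
\label{sharp}
\end{multline}

\subsection{Finite Temperatures: Decay Rates}

A thermal state has infinite total energy, so at $T>0$ we apply the argument to operators. Give them the inner product $(O,O')=\langle O^\dagger O'\rangle_T$, and let $H_*$, $X$ and $Y$ act by commutation. These actions are Hermitian, because the three operators commute with $e^{-H/T}$. Equations (\ref{bound}) and (\ref{sharp}) therefore still hold. Choosing $\psi_0$ to be $O_*(x)=e^{-iH_*x}Oe^{iH_*x}$ and using unitarity, we have
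\begin{equation}
\epsilon(x)^2=\overline{\|\tilde O(x)-O_*(x)\|^2}.
\end{equation}

Let $O$ be a current, electron or quasiparticle field, smeared over a time $1/E$ and normalized. The constants $a$ and $b$ are now free boson expectation values. Appendix A shows that $a=O(E)$ and $b=O(E^2)$ when $T/E$ and $xE$ are held fixed. Hence $\epsilon^2=O(E)$. By the Schwarz inequality, the thermal two point functions of the rotated fields converge to those of the fixed point.

\emph{Charge mode.} For the currents $j$ there is an exact result at all frequencies. A clean segment multiplies $j(\omega)$ by $1+i\omega s\,dx$, and by (\ref{rule}) its impurities multiply $j(\omega)$ on average by $1-\Gamma dx$. Segments are independent, so we have the operator identity
\begin{equation}
\overline{j(x,\omega)}=e^{(i\omega s-\Gamma)x}\,j(0,\omega).
\label{ohm}
\end{equation}
Ohmic equations of this form were motivated physically in Appendix B of Ref.~\cite{KF}, and are used to model edge plasmons \cite{Fujisawa}. For co-propagating modes we see that they are exact at any temperature and interaction strength.

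At $\omega=0$ the exponent has the single null vector $e_\rho$. At small $\omega$ the corresponding eigenvalue is $i\omega/v_\rho-\omega^2\,{\bf u}\cdot\Gamma^{-1}{\bf u}+O(\omega^3)$, where ${\bf u}=\Pi_\sigma s\,e_\rho$. The dispersion is therefore $\omega=v_\rho q-iDq^2$, with
\begin{equation}
D=v_\rho^3\;{\bf u}\cdot\Gamma^{-1}{\bf u}.
\label{D}
\end{equation}

\emph{Neutral modes.} The other eigenvalues in (\ref{ohm}) decay within a mean free path. This reflects the random rotation $G$, and the propagating neutral modes must be sought in the rotated currents. Take $O$ to be the whole multiplet of $n^2-1$ currents $J^a$ in a narrow band around $\omega$, with the inner product summed over $a$.

Under $H_*$ this multiplet is only translated in time, so $a$ and $b$ do not depend on $x$. The rotation $G$ drops out of the sum over the multiplet. The integrand in (\ref{sharp}) is then the constant
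\begin{equation}
\gamma_\sigma=\frac{{\rm Re}\sum_a\big([H[\tau],J^a],[H[s_1],J^a]\big)}{\sum_a(J^a,J^a)} .
\label{gdef}
\end{equation}
With $E=\max(\omega,T)$, the right side of (\ref{sharp}) is $o(E^2x)$ when $x\to\infty$ and $E^2x\to0$. Throughout this window the real part of the averaged overlap with the freely propagating mode is $1-\epsilon^2/2\simeq1-\gamma_\sigma x$. We call $1/\gamma_\sigma$ the decay length.

To evaluate (\ref{gdef}) we use
\begin{align}
i[H[A],j]&=A\,\partial_tj,\nonumber\\
i[H[A],J^\alpha]&=\tfrac12(\alpha\cdot A\alpha)\,\partial_tJ^\alpha+i(A\alpha)_\perp\!\cdot\partial_t\varphi\,J^\alpha,
\end{align}
where $\perp$ denotes the part orthogonal to $\alpha$. The two terms in the second line are orthogonal. Each pair of time derivatives gives $\omega^2$. The correlator of the last term contains $g^4$ in place of $g^2$, and $6g^4=(4\pi^2T^2-\partial_t^2)g^2$, so it gives $(\omega^2+4\pi^2T^2)/6$. Using $\sum_{i\ne j}\alpha\alpha^T=2n\Pi_\sigma$, we find
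\begin{equation}
\gamma_\sigma=\frac{(c_1+c_2)\,\omega^2+\frac13(nc_1-c_2)(\omega^2+4\pi^2T^2)}{n^2-1},
\label{gamma}
\end{equation}
where
\begin{equation}
c_1=\tr(\Pi_\sigma\tau s_1),\quad
c_2=\tfrac12\sum_{i<j}(\alpha\cdot\tau\alpha)(\alpha\cdot s_1\alpha).
\end{equation}

The $T^2$ term is present whenever $s_1\ne0$. Indeed, $2(nc_1-c_2)=q(\tau,{\cal M}\tau)$, where $q(A,A')=\sum_{i\neq j}(A\alpha)_\perp\cdot(A'\alpha)_\perp$. This form is permutation invariant, so (\ref{dirichlet}) holds with $q$ in place of the trace. Moreover $q(A,A)=0$ only if $A$ commutes with every $r_\alpha$. The matrices $\tau-r_\alpha\tau r_\alpha$ have zero permutation average, so they can have this property only by vanishing. Hence $nc_1-c_2>0$ unless ${\cal M}\tau=0$. In the same way $c_1+c_2\ge0$. The convergence rate $\epsilon^2=O(E)$ is therefore optimal. It matches the renormalization group eigenvalue $-1$ found by KF.

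For $n=2$ the matrix $s_1$ has a single independent element $u=s_{\rho\sigma}$, and $\tau=s_1/2w$. Then $c_1=u^2/2w=D/v_\rho^3$ and $c_2=0$, which gives (\ref{ratio}).

Free electrons provide an independent check. There $s_1$ and $\tau$ are diagonal, and for a particle-hole pair with energies $\varepsilon$ and $\varepsilon-\omega$ the definition (\ref{gdef}) gives
\[
\frac{\tr\tau s_1}{n^2-1}\Big[n\varepsilon^2+n(\varepsilon-\omega)^2-\frac{\omega^2}n\Big].
\]
Averaging over $\varepsilon$ with Fermi factors reproduces (\ref{gamma}), with $c_1=(1-1/n)\tr\tau s_1$ and $c_2=(n/2-1)\tr\tau s_1$.

\subsection{Other Edges}

The proof of stability applies to any positive definite $K$. The only random tunneling operators relevant at the clean edge are then the neutral local operators $e^{im\cdot\phi}$ with $m\cdot K^{-1}m=2$ \cite{MooreWen}. The vectors $\alpha=K^{-1/2}m$ have norm two and integer inner products, so they generate a root system with components of type $A$, $D$ or $E$. Equations (\ref{R})--(\ref{dirichlet}) used only the SU(2) algebra of one root at a time, and remain valid.

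The permutations are replaced by the Weyl group generated by the $r_\alpha$ with $w_\alpha>0$. Let $\Pi_c$ project on the span of the component $c$, and $\Pi_0$ on the space orthogonal to all components. The spans carry inequivalent irreducible representations of this group, so Schur's lemma gives
\begin{equation}
s_*=\Pi_0\,s\,\Pi_0+\sum_c\frac{\tr\Pi_cs}{\tr\Pi_c}\,\Pi_c .
\end{equation}
The bound (\ref{main}) holds with $|v_\rho^{-1}-v_\sigma^{-1}|$ replaced by the spread of the eigenvalues of $s_*$. Each component thus acquires its full Lie group symmetry and a single velocity, for every $V$.

For $p<0$ the neutral modes still co-propagate. If $e_\rho$ is an eigenvector of $V$, the charge mode is a spectator and its direction does not matter. The results of this section then apply to the neutral sector, with arbitrary interactions among its $n-1$ modes.

\section{Decay Profile of the Neutral Mode}

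We now follow the neutral mode to distances $x\sim1/\gamma_\sigma$, where (\ref{sharp}) no longer applies. Take $n=2$, $T=0$ and $v_\rho\ne v_\sigma$. We exclude the special ensemble in which every $|\xi|$ is a multiple of $\pi/2$.

Let $\chi^a$ be the normalized state created from the vacuum by the SU(2) current $J^a$ at frequency $\omega$. Here $J^z=(j_1-j_2)/2$. The result is that, as $\omega\to0$ with $r=u^2\omega^2x/3w$ fixed,
\begin{equation}
\overline{(\chi^z,\tilde U(x)\chi^z)}=e^{i\omega x/v_\sigma}\,\Phi(r)+O(\omega^{1/3}),
\label{profile}
\end{equation}
with $\Phi$ given by (\ref{Phi}).

The derivation has two parts. In Appendix B we show that, in this limit, a neutral state loses amplitude by emitting charge plasmons, according to $e^{-x{\cal L}_0}$ with
\begin{equation}
{\cal L}_0=\frac{u^2\Omega^2}{3w}\,{\cal H},\qquad{\cal H}=\sum_{k>0}k\,{\bf J}_{-k}\cdot{\bf J}_k .
\label{L0}
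\end{equation}
Here $\Omega=2\pi/t_0$, and ${\bf J}_k$ are the Fourier modes of the currents. The operator $\cal H$ is the continuum Hamiltonian of the Haldane-Shastry spin chain \cite{HHTBP}, whose eigenstates are spinons \cite{spinon}. In Appendix C we show that in the state $\chi^z$ the quantity $\Omega^2{\cal H}/\omega^2$ is distributed as $1-z^2/2$, with $z$ uniform on $[0,1]$. This proves (\ref{profile}).

The result has a simple reading. If two spinons share the energy as $\omega=\omega_1+\omega_2$, then $\omega^2(1-z^2/2)=\omega_1^2+\omega_2^2$ with $z^2=4\omega_1\omega_2/\omega^2$. Each spinon decays at a rate proportional to the square of its own energy. At small $r$ we have $\Phi\simeq1-5r/6$, in agreement with the independent calculation (\ref{ratio}). At large $r$ the pairs that share the energy equally survive longest, and $\Phi\simeq e^{-r/2}/r$.

The profile can be expressed without reference to rotated fields. The linear transmission amplitude of the current difference $j_1-j_2$ in a given sample is ${\cal T}(\omega)=(\chi^z,U\chi^z)$. Appendix B shows that, to the same accuracy,
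\begin{equation}
\overline{{\cal T}(\omega)\,{\cal T}(0)}=\tfrac13\,e^{i\omega x/v_\sigma}\,\Phi(r).
\label{TT}
\end{equation}

\section{Experimental Implications}

Consider first tunneling at a point contact. Since $U(x)$ commutes with $e^{-H/T}$, every equilibrium correlation function of fields at one position equals that of the clean edge, in every sample. To lowest order in the tunneling amplitude, the law $G\propto T^{2p}$ of KF therefore has no crossover and no sample dependent correction when the thermal length passes through $\ell$. To see the approach to the fixed point one must study propagation.

For two channels, let $v_c$, $v_n$ and $v_{\rm int}$ be the charge, neutral and mixed elements of the bare velocity matrix $s^{-1}$. Equation (\ref{vel}) becomes
\begin{equation}
v_\rho=v_c-\frac{v_{\rm int}^2}{v_n},\qquad v_\sigma=v_n-\frac{v_{\rm int}^2}{v_c}.
\end{equation}
The first expression has the form of the hydrodynamic velocity found by KF. For any $n$, the trace of (\ref{sstar}) gives the sum rule
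\begin{equation}
\frac1{v_\rho}+\frac{n-1}{v_\sigma}=\sum_{a=1}^n\frac1{v_a}.
\end{equation}
It relates times of flight over distances much longer and much shorter than $\ell$.

Equations (\ref{ratio}) and (\ref{Phi}) contain no free parameter once the damping of the charge mode has been measured. The neutral signal changes sign from sample to sample, and by (\ref{ohm}) its direct average is lost within a mean free path. Equation (\ref{TT}) shows that it can be recovered by weighting with the dc transmission.

We have worked within the model of KF, which has short range interactions and omits operators of higher dimension. Our method does not treat coupling between counter-propagating modes, such as the charge-neutral coupling at $\nu=2/3$, because signals can then return upstream and (\ref{U}) fails. The renormalization group predicts a second phase in that case \cite{KFP}, and the stability of the fixed point against this coupling still rests on perturbation theory. For fully chiral edges the random fixed point is the only phase of the model, and its parameters follow from $V$ and $w_\alpha$ by linear algebra.

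\appendix

\section{Thermal Norms}

We need bounds on $\|YB\|$ and $\|ZB\|$, where $B$ is a smeared current or vertex operator evolved with $H_*$ over a distance $y$. First let the smearing time be of order one, with a smooth test function of compact support and with $y$ in a bounded range.

Under $H_*$ the field splits into charge and neutral factors at times $t-y/v_\rho$ and $t-y/v_\sigma$. These have no mutual singularity. Each of $H_*$, $X$ and $Y$ is the time integral of a local field of dimension two, which ranges over a bounded subset of a finite dimensional space as $G$ varies. Its commutator with the split field is a contour integral around the segment that joins the two factors.

Before smearing, $\|ZB\|^2$ is thus a sum of fourfold contour integrals of free boson thermal correlators. Displace the time difference between $B$ and $B^\dagger$ by $-i\eta$, and run the nested contours at distances $\eta/6$ and $\eta/3$ from each segment. Any two insertions with a singular product are then at least $\eta/6$ apart. The result is analytic in the time difference and bounded by $C\eta^{-N}$, uniformly in $G$ and $y$. Its boundary value is a distribution of finite order, so the smeared norm is uniformly bounded. The same holds for $\|YB\|$.

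Finally, $H_*$, $X$ and $Y$ each scale as an energy under a dilation of time. For smearing time $1/E$, with $T/E$ and $yE$ fixed, this gives $a=O(E)$ and $b=O(E^2)$.

\section{Propagation over a Decay Length}

We work at energy $\omega$ and zero total charge, and treat $w$ and the velocities as of order one. Define a unit vector ${\bf d}(x)$ by $G^\dagger J^zG={\bf d}\cdot{\bf J}$. In terms of the charge oscillators $a_k$, with $[a_k,a_{-k}]=k$,
\begin{equation}
X=\sqrt2\,u\,\Omega\sum_{k\ne0}a_{-k}\,{\bf d}\cdot{\bf J}_k .
\label{X}
\end{equation}
The state $\psi=e^{-i\omega x/v_\sigma}\tilde U\chi^z$ obeys $\psi'=i(A+X)\psi$, where $A=(v_\rho^{-1}-v_\sigma^{-1})H_\rho$ and $H_\rho=H[\Pi_\rho]$. Both $A$ and $X$ have norm $O(\omega)$.

Each impurity moves $\bf d$ through an angle $2|\xi|$ in a random direction. Let $\cal G$ be the generator of this walk on the sphere. It multiplies harmonics of degree one by $-2w$. It multiplies those of degree two by $-w_2$, where $w_2$ is $3/2$ times the impurity density times $\overline{\sin^22|\xi|}$. By assumption $w_2>0$, and $w_2=6w$ for white noise. For any vector valued function $\Theta(y,{\bf d})$,
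\begin{equation}
\partial_y\overline{(\Theta,\psi)}=\overline{({\cal D}\Theta,\psi)},\quad
{\cal D}=\partial_y+{\cal G}-i(A+X).
\label{test}
\end{equation}

\emph{Averaging.} Let ${\cal L}\ge0$ be the average of $X^2/2w$ over the sphere. Put $B(y)=e^{(y-x)(iA+{\cal L})}\chi^z$, which has norm at most one for $y\le x$, and choose
\begin{equation}
\Theta=\Big[1-\frac{iX}{2w}-\frac{[A,X]}{4w^2}-\frac{X^2-2w{\cal L}}{2w\,w_2}\Big]B .
\end{equation}
The terms of first and second order in $\omega$ cancel in ${\cal D}\Theta$, leaving $O(\omega^3)$. Integrating (\ref{test}) gives
\begin{equation}
\overline{(\chi^z,\psi(x))}=(\chi^z,e^{x(iA-{\cal L})}\chi^z)+O(\omega+x\omega^3).
\end{equation}

\emph{Eliminating the charge mode.} Let $P_0$, $P_1$ and $P_2$ project on $H_\rho=0$, $0<H_\rho\le\lambda\omega$ and $H_\rho>\lambda\omega$. From (\ref{X}),
\begin{equation}
P_0X^2P_0=2u^2\Omega^2\sum_{k>0}k\,({\bf d}\cdot{\bf J}_{-k})({\bf d}\cdot{\bf J}_k).
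\end{equation}
Averaging over $\bf d$ shows that $P_0{\cal L}P_0$ is the operator ${\cal L}_0$ of (\ref{L0}). Restricting the sum to $k\Omega\le\lambda\omega$, and using $2\Omega\sum_{k>0}({\bf d}\cdot{\bf J}_{-k})({\bf d}\cdot{\bf J}_k)\le H$, gives $\|P_1XP_0\|^2\le u^2\lambda\omega^2$. In $P_1X^2P_0$ both factors must create a plasmon, so this operator equals $P_1XP_1XP_0$. Hence $\|P_1{\cal L}P_0\|=O(\lambda^{1/2}\omega^2)$.

Now set $\chi(y)=e^{-y{\cal L}_0}\chi^z$ and $\zeta=(iA)^{-1}P_2{\cal L}\chi(y)$, so that $\zeta=O(\omega/\lambda)$. Then
\begin{align}
(\partial_y-iA+{\cal L})(\chi+\zeta)&=P_1{\cal L}\chi+(\partial_y+{\cal L})\zeta\nonumber\\
&=O(\lambda^{1/2}\omega^2+\omega^3/\lambda).
\end{align}
Since $e^{y(iA-{\cal L})}$ is a contraction, $e^{x(iA-{\cal L})}\chi^z$ differs from $\chi(x)$ by $O(\lambda^{1/2}+\omega/\lambda)$ at fixed $x\omega^2$. The choice $\lambda=\omega^{2/3}$ gives the error in (\ref{profile}). None of these constants depends on $t_0$.

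\emph{Transmission.} We have ${\cal T}(0)=d_z$ and ${\cal T}(\omega)=e^{i\omega x/v_\sigma}\sum_ad_a(\chi^a,\psi)$. Write $d_zd_a=\delta_{za}/3+q_a$, where $q_a$ is a harmonic of degree two. By (\ref{test}), $F=\sum_a\overline{q_a(\chi^a,\psi)}$ obeys $F'=-w_2F+O(\omega)$. Thus $F=O(\omega+e^{-w_2x})$, which proves (\ref{TT}).

\section{Two-Spinon Spectrum}

The spectrum of $\cal H$ and the two-spinon weights are known \cite{spinon,HZ}. For completeness we derive the case needed here.

We use the vertex representation \cite{FK}
\begin{multline}
J^\pm(z)=\sum_kJ^\pm_kz^{-k-1}\\
=e^{\pm\alpha}z^{\pm2J^z_0}e^{\pm2b(z)}\exp\Big[\mp2\sum_{k>0}\frac{J^z_k}{k}z^{-k}\Big].
\end{multline}
Here $b(z)=\sum_{k>0}J^z_{-k}z^k/k$, $[J^z_k,J^z_{-k}]=k/2$, and $e^{\alpha}$ raises $J^z_0$ by one. With $b_i=b(z_i)$, define
\begin{equation}
\Psi(z_1,z_2)=e^{b_1+b_2}e^\alpha|0\rangle ,
\end{equation}
so that $\Psi(z,z)=J^+(z)|0\rangle$. For $k>0$ we have $J^+_k\Psi=0$ and $J^z_k\Psi=\frac12(z_1^k+z_2^k)\Psi$. Taking residues gives
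\begin{equation}
J^-_k\Psi=\sum_i\frac{z_i^k}{z_{ij}}\,e^{b_j-b_i}|0\rangle ,
\label{Jminus}
\end{equation}
where $j$ is the other index and $z_{ij}=z_i-z_j$.

The creation part of $J^+(z)$, acting on $e^{b_j-b_i}|0\rangle$, is obtained by subtracting the pole at $z=z_i$. It gives $F_i(z)\Psi$, with
\begin{equation}
F_i(z)=\frac{(z-z_j)\,e^{2b(z)-2b_i}-z_{ij}}{z-z_i}.
\end{equation}
At $z=z_i$ we find $F_i=1+2z_{ij}b_i'$ and $F_i'=2b_i'+z_{ij}(b_i''+2b_i'^2)$. With $D_i=z_i\partial_{z_i}$,
\begin{align}
\sum_{k>0}kJ^+_{-k}J^-_k\Psi&=\sum_i\frac{z_iF_i+z_i^2F_i'}{z_{ij}}\,\Psi,\nonumber\\
\sum_{k>0}kJ^z_{-k}J^z_k\Psi&=\tfrac12\sum_i(D_i^2b_i)\,\Psi .
\end{align}
Adding half of the first line to the second yields
\begin{multline}
{\cal H}\Psi=\Big[D_1^2+D_2^2+D_1+D_2+\tfrac12\\
+\tfrac12\,\frac{z_1+z_2}{z_1-z_2}(D_1-D_2)\Big]\Psi .
\end{multline}

Let $\Psi_m(\theta)$ be the part of $\Psi$ of degree $m-1$, evaluated at $z_{1,2}=e^{\pm i\theta}$. It has energy $\omega=m\Omega$, and $\Psi_m(0)=J^+_{-m}|0\rangle$. The last equation becomes
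\begin{equation}
(2{\cal H}-m^2)\Psi_m=-(\partial_\theta^2+\cot\theta\,\partial_\theta)\Psi_m .
\end{equation}
This is the Legendre operator, with eigenvalues $l(l+1)$ and $l<m$. On these states $\Lambda=2{\cal H}/m^2-1$ therefore has its spectrum in $[0,1]$.

From (\ref{Jminus}), $\langle0|J^-_m\Psi_m(\theta)=\sin m\theta/\sin\theta$. Since $\cal H$ is SU(2) invariant, the moments of $\Lambda$ in the state $\chi^z$ are
\begin{equation}
\langle\Lambda^k\rangle=\Big[-\frac{\partial_\theta^2+\cot\theta\,\partial_\theta}{m^2}\Big]^k\frac{\sin m\theta}{m\sin\theta}\bigg|_{\theta=0}.
\end{equation}
As $t_0\to\infty$ we have $m\to\infty$. With $\varrho=m\theta$ the moments tend to
\begin{align}
\big(-\partial_\varrho^2-\varrho^{-1}\partial_\varrho\big)^k\,\frac{\sin\varrho}{\varrho}\bigg|_{\varrho=0}
&=\frac{4^kk!^2}{(2k+1)!}\nonumber\\
&=\int_0^1dz\,(1-z^2)^k .
\end{align}
Moments determine a distribution on $[0,1]$. Thus $\Lambda$ is distributed as $1-z^2$, and ${\cal H}/m^2$ as $1-z^2/2$, with $z$ uniform on $[0,1]$.

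\end{document}
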